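\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb}

\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Calo}{\mathcal O}
\newcommand{\Calf}{\mathcal F}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}\newcommand{\bff}{\mathbf f}\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}\newcommand{\bp}{\mathbf p}\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}\newcommand{\bY}{\mathbf Y}\newcommand{\bD}{\mathbf D}
\newcommand{\bP}{\mathbf P}
\newcommand{\bphi}{\boldsymbol\varphi}\newcommand{\bgam}{\boldsymbol\gamma}
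\newcommand{\bbeta}{\boldsymbol\beta}\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\ar}{{\to}}\newcommand{\arnu}{{\xrightarrow{\nu}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The exact range of the parity conjecture in higher rank]{The exact range of the parity conjecture\\ for Quot schemes of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quot scheme, parity conjecture, commuting matrices}

\begin{document}

\begin{abstract}
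For every $r\geqslant2$ we determine the lengths $d$ for which the parity conjecture holds on the Quot scheme $\Quot^d_rX$ of a smooth threefold. They are $d\leqslant7$ if $r=2$, and $d\leqslant6$ if $r\geqslant3$. In particular, there are counterexamples of length 7 and none of smaller length. We classify those of length 7.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth irreducible quasi-projective threefold, and let $\Quot^d_rX$ be the scheme of quotients $\Calo_X^{\oplus r}\twoheadrightarrow\Calf$ of length $d$. For $r=1$ this is the Hilbert scheme of points. The quotients supported at $d$ distinct points are dense in a component of dimension $(r+2)d$. This note concerns the parity of the amount by which the dimension of a tangent space differs from that number.

\begin{convention}
The base field $k$ is algebraically closed of characteristic different from 2. We put $R=k[[x,y,z]]$ and $\mm=(x,y,z)$. A \emph{module} is an $R$-module of finite length, and its \emph{dual} is its $k$-linear dual. Any three generators of $\mm$ may serve as \emph{coordinates}.
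\end{convention}

\subsection*{Parity conjecture}
The following statement was proposed by Okounkov and Pandharipande for $r=1$. Ramkumar and Sammartano raised it in arbitrary rank in \cite{RS}.

\begin{conjecture}[Parity conjecture]\label{conj}
Every $[\Calf]\in\Quot^d_rX$ satisfies $\dim\mathsf T_{[\Calf]}\Quot^d_rX\equiv rd\pmod 2$.
\end{conjecture}

The congruence holds at monomial ideals \cite{MNOP} and at graded modules \cite{RS}. F.~Giovenzana, L.~Giovenzana, Graffeo and Lella disproved the conjecture for $d\geqslant12$ in \cite{GGGL1}, and their example led to the non-constancy of the Behrend function \cite{JKS}. In \cite{GGGL2} they found, by a computer search, that it fails for all $r\geqslant2$ and $d\geqslant8$. To our knowledge no shorter counterexample has appeared since. Our main result settles the conjecture in every rank $r\geqslant2$. The bound of \cite{GGGL2} turns out to be optimal in rank two, and in no higher rank.

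\begin{introtheorem}[Theorem \ref{thm:range}]\label{A}
Let $r\geqslant2$. Conjecture \ref{conj} is false for $\Quot^d_rX$ if and only if
\begin{itemize}
\item $r=2$ and $d\geqslant8$, or
\item $r\geqslant3$ and $d\geqslant7$.
\end{itemize}
\end{introtheorem}

In rank one our arguments prove the conjecture for $d\leqslant7$, a range in which the singularities of the Hilbert scheme were studied in \cite{Hu}. We do not address the cases $r=1$, $8\leqslant d\leqslant11$.

\subsection*{Counterexamples of minimal length}
Call a module $M$ \emph{even} or \emph{odd} according to the parity of $\dim\Ext^1_R(M,M)-\dim\Hom_R(M,M)$. The congruence fails at $[\Calf]$ exactly when an odd number of stalks of $\Calf$ are odd. Given a $2\times2$ matrix $G$ over $k$, let $M_G$ be the module with basis $e,u_1,u_2,n,s,w_1,w_2$ and
\[
xe=n,\quad xn=s,\quad xu_j=G_{1j}w_1+G_{2j}w_2,\quad ye=w_1,\quad ze=w_2,\quad yu_1=zu_2=s,
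\]
all other products being zero. It is minimally generated by $e,u_1,u_2$. We deduce Theorem \ref{A} from a classification.

\begin{introtheorem}[Theorem \ref{thm:class}]\label{B}
A module of length at most $7$ is odd if and only if, in suitable coordinates, it is isomorphic to $M_G$ for a non-symmetric matrix $G$.
\end{introtheorem}

One step of the proof is a criterion that holds in all lengths and needs no grading.

\begin{introtheorem}[Theorem \ref{thm:two}]\label{C}
If $\dim M/fM\leqslant2$ for some $f\in\mm$, then $M$ is even.
\end{introtheorem}

The bound is sharp, because $\dim M_G/xM_G=3$ when $G$ is invertible.

We work with the Hessian of the potential $\tr(x[y,z])$, whose critical locus describes the Quot scheme of $\mathbb A^3$ \cite{BBS,BR}. Its relation to the tangent space is standard; see \cite{Jiang} for a recent use. Sorting commuting triples by the Jordan type of one member is also a familiar method, see \cite{NS,JS}. Our main tool is a residue formula for the Hessian adapted to this method. None of the proofs uses a computer.

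\subsection*{Organisation of the content}
Section \ref{sec:hess} introduces the Hessian and gives a short verification of one counterexample of length 7. In Section \ref{sec:jordan} we prove the residue formula and apply it to several Jordan types, obtaining Theorem \ref{C}. Section \ref{sec:seven} contains the proofs of Theorems \ref{A} and \ref{B}.

\section{A counterexample of length seven}\label{sec:hess}

In this section we express the parity of a module as the parity of the rank of a quadratic form. We then compute it for six graded modules.

\subsection{The Hessian}
The \emph{Hessian} of a module $M$ is the quadratic form
\[
Q(A,B,C)=\tr\big(x[B,C]+y[C,A]+z[A,B]\big),\qquad A,B,C\in\End_kM .
\]

\begin{lemma}\label{lem:hess}
The parity of $M$ is that of $\rk Q$. Moreover, $\dim\mathsf T_{[\Calf]}\Quot^d_rX-rd$ is congruent modulo $2$ to the number of odd stalks of $\Calf$.
\end{lemma}
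\begin{proof}
The groups $\Ext^i_R(M,M)$ are computed by the Koszul complex of $[x,\cdot\,],[y,\cdot\,],[z,\cdot\,]$ on $\End_kM$. Under the trace pairing its middle differential is the polar form of $Q$. Hence $\dim\Ext^1-\dim\Hom=2(\dim M)^2-\rk Q$.

If $\Calf=\Calo_X^{\oplus r}/\mathcal K$, the tangent space is $\Hom(\mathcal K,\Calf)$. The second claim follows from the exact sequence
\[
0\to\Hom(\Calf,\Calf)\to\Hom(\Calo_X^{\oplus r},\Calf)\to\Hom(\mathcal K,\Calf)\to\Ext^1(\Calf,\Calf)\to0,
\]
whose outer terms are computed over the completed local rings of $X$.
\end{proof}

A subspace is \emph{isotropic} for a quadratic form if the form vanishes on it. A form on a direct sum of two isotropic subspaces has even rank. We shall also use that, for any form $q$ and any subspace $S$,
\begin{equation}\label{eq:perp}
\rk q\equiv\rk q|_S+\rk q|_{S^\perp}\pmod2 .
\end{equation}
Indeed, we may assume $q$ non-degenerate, and then both restrictions have radical $S\cap S^\perp$.

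We say that $M$ is \emph{graded with weights} $(\alpha,\beta,\gamma)$ if it has a grading by $\mathbb Z$ or $\mathbb Z/2$ for which $x,y,z$ are homogeneous of these degrees. The weights $(1,1,1)$ are called \emph{standard}. For $\mathbb Z$-gradings, part (b) below is due to Ramkumar and Sammartano \cite{RS}.

\begin{lemma}\label{lem:crit}
\leavevmode
\begin{enumerate}
\item[(a)] Parity is additive on direct sums, and invariant under duality and changes of coordinates.
\item[(b)] A graded module whose weights have odd sum is even. In particular, $M$ is even if it is killed by $\mm^2$ or by a coordinate.
\item[(c)] If $x,y,z$ are self-adjoint for a non-degenerate symmetric form on $M$, then $M$ is even.
\item[(d)] Let $M$ be $\mathbb Z$-graded with $\alpha+\beta+\gamma=2\omega$. Its parity is that of the rank of $\tr(z[A,B])$ on the space of pairs $A,B\in\End_kM$, of degrees $\alpha-\omega$ and $\beta-\omega$, such that $[x,B]=[y,A]$.
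\end{enumerate}
\end{lemma}
\begin{proof}
(a) The Hessian of $M\oplus M'$ is the orthogonal sum of the two Hessians and of a form on the sum of the isotropic spaces $\Hom_k(M,M')^3$ and $\Hom_k(M',M)^3$. Transposition changes the sign of $Q$. The definition of parity involves no coordinates.

(b) Give $(A,B,C)$ degree $i$ if its entries have degrees $\alpha+i,\beta+i,\gamma+i$. Degrees $i$ and $j$ are orthogonal unless $i+j+\alpha+\beta+\gamma=0$, so the even and odd parts are isotropic. For the last assertion use the weights $(1,1,1)$ and $(0,0,1)$.

(c) Taking adjoints is an involution that changes the sign of $Q$, so its two eigenspaces are isotropic.

(d) As in (b), only degree $-\omega$ affects the parity. There, apply \eqref{eq:perp} to the isotropic subspace $A=B=0$.
\end{proof}

\subsection{Six graded modules}
Each module in the following table has basis vectors $v_i$ of degree $i$, for the indices $i$ that appear in its row. An arrow $i\ar j$ means $v_i\mapsto v_j$, and $i\arnu j$ means $v_i\mapsto\nu v_j$, with $\nu\in k$ arbitrary. All other products are zero.
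\[
\begin{array}{c|c|l|l|l}
&\text{weights}&x&y&z\\\hline
N_1&(3,4,5)&0\ar3\ar6,\ 1\ar4&0\ar4,\ 2\ar6&0\ar5,\ 1\ar6\\
N_2&(3,4,5)&0\ar3\ar6,\ 1\ar4,\ 5\ar8&0\ar4&0\ar5\ar10,\ 1\ar6,\ 3\ar8\\
N_3&(3,4,5)&0\ar3\ar6\ar9,\ 5\ar8&0\ar4\arnu8,\ 5\ar9&0\ar5,\ 3\ar8,\ 4\ar9\\
N_4&(3,4,5)&0\ar3\ar6,\ 2\ar5,\ 4\ar7&0\ar4,\ 2\ar6,\ 3\ar7&0\ar5,\ 2\arnu7\\
N_5&(4,5,7)&0\ar4\ar8,\ 3\ar7&0\ar5\ar10,\ 3\ar8&0\ar7,\ 3\arnu10\\
N_6&(2,3,5)&0\ar2,\ 1\ar3\ar5,\ 4\ar6&0\ar3\ar6,\ 1\ar4,\ 2\ar5&0\arnu5
\end{array}
\]
The module $N_1$ is $M_G$ for $G=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The module $N_2$ has length 8 and two generators. It is the example of \cite[Section 1.3]{GGGL2}, with $x$ and $y$ exchanged. The others will be needed in Section \ref{sec:seven}.

\begin{proposition}\label{prop:table}
The modules $N_1$ and $N_2$ are odd, while $N_3,\dots,N_6$ are even.
\end{proposition}
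\begin{proof}
We use Lemma \ref{lem:crit}(d), writing $Av_i=a_iv_{i+\alpha-\omega}$ and $Bv_i=b_iv_{i+\beta-\omega}$ whenever the target exists. For $N_1$ the unknowns are $a_3,\dots,a_6,b_2,\dots,b_6$, and $[x,B]=[y,A]$ reads
\[
a_4=b_3,\qquad b_4=0,\qquad a_6=-b_2,\qquad b_6=b_3-a_3,\qquad a_5=b_5 .
\]
Thus $a_3,b_2,b_3,b_5$ are free, and
\[
\tr(z[A,B])=b_5a_3-a_5b_2+b_6a_4-a_6b_3=b_3^2+(b_5-b_3)(a_3-b_2)
\]
has rank 3. For the next four modules the same computation gives
{\small\[
\begin{array}{c|l|l|c}
&\text{equations}&\tr(z[A,B])&\text{rank}\\\hline
N_2&a_4=b_3,\ a_3=b_3-b_6,\ b_8=b_5&b_3b_5+(b_3-b_5)(b_6-a_6)+a_8(b_{10}-b_5)&5\\
N_3&a_3=-b_6,\ a_9=b_8-b_5,\ a_8=b_8,\ \nu a_8=0&b_8(a_6-b_5-b_6)&0\text{ or }2\\
N_4&a_5=b_5,\ b_7=b_4,\ a_6=b_6=b_5-b_2,\ a_7=a_3+b_6&(a_3-b_2)(b_5-\nu b_4)&2\\
N_5&a_8=b_7-b_3,\ a_4=-b_8,\ a_7=b_7&b_7(a_4-b_3+\nu b_{10})&2
\end{array}
\]}
For $N_6$ the equations include $a_3=b_2$ and $a_5=b_5$, so the form $\nu(b_5a_3-a_5b_2)$ vanishes.
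\end{proof}

\section{Parity and Jordan types}\label{sec:jordan}

We now regard $M$ as a module over $O=k[[x]]$ and replace $Q$ by a form on matrices whose size is the number of Jordan blocks of $x$. We then show that several Jordan types force $M$ to be even.

\begin{notation}
Bold letters denote pairs $\ba=(a_y,a_z)$, for instance $\by=(y,z)$. We put $\ba\wedge\bb=a_yb_z-a_zb_y$, so that $\tr(\ba\wedge\bb)=-\tr(\bb\wedge\ba)$. All other operations are performed componentwise. The matrix units are denoted by $E_{ij}$.
\end{notation}

\subsection{A residue formula}
Let $n_1\geqslant\dots\geqslant n_\rho$ be the Jordan type of $x$. Write $M=L/L'$, where $L=\bigoplus Oe_i$ and $L'=\bigoplus x^{n_i}Oe_i$, and lift $\by$ to a pair $\bY=(Y,Z)$ of matrices over $O$. Inside the $\rho\times\rho$ matrices over $k((x))$, put
\[
\Lambda=\{u\mid u_{ij}\in x^{\min(0,n_i-n_j)}O\},\qquad
H=\{u\mid u_{ij}\in x^{-n_j}O,\ \ [Y,u],[Z,u]\in\Lambda\}/\Lambda .
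\]
We write $\bD=[\bY,u]$, and $\Res$ for the coefficient of $x^{-1}$.

\begin{lemma}\label{lem:res}
The parity of $M$ is that of the rank of the quadratic form $q$ on $H$ given by
\begin{align}
q(u)&=\Res\Big(\tr(u^2[Y,Z])+\sum_{i<j}\bD_{ij}\wedge\bD_{ji}\Big)\label{eq:res1}\\
&=\Res\Big(\sum_{i\geqslant j}(u\bY)_{ij}\wedge\bD_{ji}+\sum_{i<j}(\bY u)_{ij}\wedge\bD_{ji}\Big).\label{eq:res2}
\end{align}
The same formulas hold, with traces, when Jordan blocks of equal size are grouped together. The matrix $x^{-1}\diag(n_1,\dots,n_\rho)$ lies in the radical of $q$.
\end{lemma}
\begin{proof}
On the subspace $S=\{A=0\}$ the Hessian is $\tr([x,B]C)$, which has even rank. By \eqref{eq:perp} we may restrict $Q$ to
\[
S^\perp=\{[x,B]=[y,A],\ [x,C]=[z,A]\}.
\]
There $Q=\tr(z[A,B])=\tr(y[C,A])$. Hence $2Q=\tr(A\theta)$, where $\theta=[B,z]+[y,C]$ commutes with $x$. The radical of $Q|_{S^\perp}$ contains $S\cap S^\perp$ and the triples $([x,F],[y,F],[z,F])$. So $Q|_{S^\perp}$ descends to the space of classes $A\in\End_kM/[x,\End_kM]$ killed by $[y,\cdot\,]$ and $[z,\cdot\,]$. The class of the identity is in its radical.

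The quotient $\End_kM/[x,\End_kM]$ is dual to $\End_OM$ under the trace. The quotient $\Hom_O(L',L)/\Lambda$ is dual to $\End_OM$ under $\Res\tr(uF)$, where $F$ is a matrix lifting an endomorphism. Let $\sigma\colon M\to L$ be the section with image spanned by the $x^le_j$, $l<n_j$, and associate with $u\in\Hom_O(L',L)$ the operator
\[
A=u(x\sigma-\sigma x)\bmod L'.
\]
It sends $x^{n_j-1}e_j$ to $u(x^{n_j}e_j)$ and kills the other basis vectors, so $\tr_M(AF)=\Res\tr(uF)$. Therefore $u\mapsto A$ identifies the two quotients, compatibly with $[y,\cdot\,]$ and $[z,\cdot\,]$, and identifies $H$ with the above space of classes. It takes $x^{-1}\diag(n_i)$ to the class of the identity.

Let $u\in H$ and $\epsilon^2=0$. Through $\sigma$ we identify $L[\epsilon]/(1-\epsilon u)L'[\epsilon]$ with $M[\epsilon]$, and multiplication by $x$ becomes $x+\epsilon A$. Let $\bD^+$ be the part of $\bD$ with $i\leqslant j$. Then $\bD^+$ preserves $L$ and $\bD-\bD^+$ preserves $L'$. It follows that $\bY+\epsilon\bD^+$ preserves $(1-\epsilon u)L'[\epsilon]$. So it induces operators $y+\epsilon B$ and $z+\epsilon C$ with $(A,B,C)\in S^\perp$. Their commutator is $\epsilon\theta$. Since $[Y,Z]L\subset L'$, the matrix $[Y,Z]$ acts on the quotient as $\epsilon u[Y,Z]$. Hence $\theta$ is lifted by $u[Y,Z]+[D^+_y,Z]+[Y,D_z^+]$, and
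\[
2Q=\Res\tr\big(u^2[Y,Z]+\bD^+\wedge\bD\big).
\]
The terms $\bD_{ij}\wedge\bD_{ji}$ with $n_i=n_j$ have no residue. This gives \eqref{eq:res1} and its grouped version. Finally, \eqref{eq:res2} follows from $\tr(u^2[Y,Z])=\tr(u\bY\wedge\bD)$.
\end{proof}

\subsection{Two blocks and hooks}

\begin{theorem}\label{thm:two}
If $\dim M/fM\leqslant2$ for some $f\in\mm$, then $M$ is even.
\end{theorem}
\begin{proof}
By semicontinuity we may assume that $f=x$ is a coordinate. If $x$ has one Jordan block, then $z$ acts as a polynomial in $x$, and a coordinate kills $M$. Suppose that it has two blocks. For $2\times2$ matrices one has
\[
[[Y,u],[Z,u]]=-2\tr(u[Y,Z])\,u_0,\qquad \tr(u^2[Y,Z])=\tr(u)\tr(u[Y,Z]),
\]
where $u_0$ is the traceless part of $u$. The $(1,1)$ entry of the first matrix is $\bD_{12}\wedge\bD_{21}$. So \eqref{eq:res1} becomes
\[
q(u)=2\Res\big(u_{22}\tr(u[Y,Z])\big).
\]
The scalar matrices with entry in $x^{-n_2}O$ belong to $H$. They and the classes with $u_{22}=0$ form two complementary isotropic subspaces.
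\end{proof}

We call $x$ a \emph{hook} on $M$ if its Jordan type is $(l,1,\dots,1)$ with $l\geqslant3$.

\begin{proposition}\label{prop:hook}
If a coordinate is a hook on $M$, then $M$ is even.
\end{proposition}
\begin{proof}
After subtracting polynomials in $x$ from $y$ and $z$, we can write
\[
\bY=\begin{pmatrix}0&x^{l-1}\bg\\ \bff&\bphi\end{pmatrix},\qquad
u=\begin{pmatrix}\sum_{i=1}^la_ix^{-i}&x^{-1}g'\\ x^{-l}f'&x^{-1}r\end{pmatrix},
\]
with constant coefficients. The diagonal blocks of $\bD$ are constant multiples of $x^{-1}$, so they vanish on $H$. As $l\geqslant3$, formula \eqref{eq:res2} gives $q=2a_{l-1}\,\bg\wedge r\bff$. The matrix $x^{1-l}E_{11}$ lies in $H$. It spans an isotropic line complementary to the isotropic hyperplane $a_{l-1}=0$.
\end{proof}

\subsection{The Jordan type $(3,3,1)$}

\begin{proposition}\label{prop:331}
If $\mm^3M=0$ and $x$ has Jordan type $(3,3,1)$, then $M$ is even.
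\end{proposition}
\begin{proof}
We group the first two blocks. Since $x^2\by=0$, and by the last assertion of Lemma \ref{lem:res}, we may take
\[
\bY=\begin{pmatrix}x\bphi+x^2\bgam&x^2\bg\\ \bff&0\end{pmatrix},\qquad
u=\begin{pmatrix}x^{-3}c+x^{-2}p+x^{-1}r&x^{-1}g'\\ x^{-3}f'&0\end{pmatrix},
\]
with constant coefficients. Put $\bt=(\bphi,\bff,\bg)$, $t'=(p,f',g')$, $t_x=(1,0,0)$, and define an alternating bracket by $\{\bt,t'\}=[\bphi,p]+\bg f'-g'\bff$. The relation $yz=zy$ says that $\{t_y,t_z\}=0$. The equations of $H$ are
\begin{equation}\label{eq:H}
[\bphi,c]=0,\qquad \bff c=0,\qquad c\bg=0,\qquad[\bgam,c]+\{\bt,t'\}=0 .
\end{equation}
(The equation from the lower right entry is the trace of the last one.) Put $\bTh=c\bgam+p\bphi+g'\bff=\bgam c+\bphi p+\bg f'$. Then \eqref{eq:res2} gives
\begin{align*}
q={}&\tr\big(c\bphi\wedge[\bgam,r]+\bTh\wedge([\bphi,r]+[\bgam,p])+\bphi g'\wedge(\bff r-f'\bgam)+\bgam g'\wedge(\bff p-f'\bphi)\big)\\
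&+f'\bphi\wedge(\bgam g'-r\bg)+f'\bgam\wedge(\bphi g'-p\bg)\ =\ 2\tr(r\,\Xi)+2q_0,
\end{align*}
where
\begin{gather*}
\Xi=\bphi\wedge c\bgam+\bgam\wedge c\bphi+\bphi\wedge p\bphi+\bphi\wedge g'\bff+\bg\wedge f'\bphi,\\
q_0=\tr\big(\bgam\wedge(c\bgam p+\bOm)\big),\qquad \bOm=g'(\bff p-f'\bphi)-(p\bg-\bphi g')f'.
\end{gather*}
The variable $r$ is free. By \eqref{eq:perp} we must show that $q_0$ has even rank on the solutions of \eqref{eq:H} with $\Xi=0$. We begin with an observation:
\begin{equation}\label{eq:span}
\text{if } c=0,\ \ t'\in\langle t_x,t_y,t_z\rangle\ \text{ and }\ \Xi=0,\ \text{ then } q_0=0 .
\end{equation}
This is clear if $t'\in kt_x$. Otherwise a linear change of $y,z$ gives $t'=st_x+t_y$. Then $\Omega_y=0$, and $\{t_y,t_z\}=0$ yields
\[
\Xi=(s+\varphi_y)g_zf_y-g_yf_z(s+\varphi_y)-[\varphi_z,g_yf_y]=-\Omega_z .
\]

Subtracting multiples of $x$ from $y$ and $z$ changes $\bphi$ by scalars. We use this freely, together with the fact that a non-scalar $2\times2$ matrix $\varphi$ has centraliser $\langle1,\varphi\rangle$.

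\smallskip
\underline{Case 1: $[\varphi_y,\varphi_z]\ne0$.} Here $\bg\wedge\bff\ne0$. By \eqref{eq:H}, $c$ is scalar, hence zero. A solution $t'\neq0$ with $p=0$ would satisfy $\bg f'=g'\bff$, which forces $\bg\wedge\bff=0$. So $t'$ is determined by $p$, and by \eqref{eq:span} it is enough to show that not every $p$ occurs.

If every $p$ occurred, we would have linear maps $f',g'$ on $\mathfrak{sl}_2$ with $[p_0,p]=g'(p)f'(p_0)-g'(p_0)f'(p)$. This identity holds for $p_0$ in a plane, and hence for all $p_0$ because both sides are alternating. Take $p_0\ne0$ with $f'(p_0)=0$. Then $[p_0,\mathfrak{sl}_2]$ is a plane of traceless matrices with image in a fixed line, which is impossible.

\smallskip
\underline{Case 2: $\bff=0$ or $\bg=0$.} By duality assume $\bg=0$. Then $\varphi_y$ and $\varphi_z$ commute, and we may assume $\varphi_z=0$. If $\varphi_y$ is scalar, we make it zero, and $M$ is graded with weights $(1,2,2)$.

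Otherwise put $\Delta=[\varphi_y,\gamma_z]$. Subtracting from $z$ a combination of $x^2$ and $xy$, we arrange that $\gamma_z$ vanishes on $\ker\Delta$. Indeed, if $\Delta=0$ then $\gamma_z\in\langle1,\varphi_y\rangle$. If $\Delta$ has rank one, then it is nilpotent, and $\tr(\Delta\gamma_z)=0$ shows that $\gamma_z$ preserves $\ker\Delta$. By \eqref{eq:H} we have $c\gamma_z+g'f_z=\gamma_zc$, so
\[
\Xi=\Delta c,\qquad q_0=\tr\big(([\gamma_y,\gamma_zc]-\gamma_zg'f_y)p\big)+f'\Delta g'.
\]
As $f'$ is free, \eqref{eq:perp} lets us impose $\Delta g'=0$ as well as $\Delta c=0$. Then $\gamma_zc=0$ and $\gamma_zg'=0$, so $q_0=0$.

\smallskip
In the remaining cases $\bg\wedge\bff=0$ with $\bff,\bg\ne0$. After a linear change of $y,z$ we have $\bff=(f,0)$ and $\bg=(g,0)$. Put $E=gf\neq0$ and $\kappa=fg$. Note that $cE=Ec=0$.

\smallskip
\underline{Case 3: $[\bphi,E]\ne0$.} Again $c=0$. If $[\varphi_z,E]\ne0$, we may assume $\varphi_y=0$. Then \eqref{eq:H} gives $p\in\langle1,\varphi_z\rangle$ and $(f',g')\in k(f,g)$, and \eqref{eq:span} applies.

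Otherwise $\varphi_z$ commutes with $E$ and $\varphi=\varphi_y$, so it is scalar. We may assume $t_z=0$ and $\tr\varphi=0$, so that $\varphi^2$ is a scalar $\delta$. Now $\Xi$ vanishes identically. The map $t'\mapsto\{t_y,t'\}$ is onto the $2\times2$ matrices, because the annihilator of its image is given by the first three equations of \eqref{eq:H}. Its kernel therefore has dimension four, and consists of the triples
\[
p=s_1+s_2\varphi+s_3E,\qquad f'=f(s_4+s_3\varphi),\qquad g'=(s_4+s_3\varphi)g .
\]
Substitution gives
\[
q_0=-\tr(\gamma_z[\varphi,E])\,\big(s_3(s_1+(\kappa-\delta)s_3)+s_4(s_4-s_2)\big),
\]
which has rank 0 or 4.

\smallskip
\underline{Case 4: $[\bphi,E]=0$.} We may assume $\bphi=(\mu E,\lambda E)$. Conjugation by $1+\left(\begin{smallmatrix}xp&x^2g'\\ f'&0\end{smallmatrix}\right)$, for an arbitrary triple $t'$, adds $\{\bt,t'\}$ to $\bgam$. Adding quadrics in $x,y$ to $y$ and $z$ changes $\gamma_y$ and $\gamma_z$ by arbitrary elements of $\langle1,\mu E,(1+\mu^2\kappa)E\rangle=\langle1,E\rangle$.

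Let $\kappa\ne0$, say $E=\kappa E_{11}$. We can make $\gamma_z$ off-diagonal, and even zero if $\lambda\ne0$. Using triples $(0,f',g')$ we can then make $\gamma_y=0$. If $\lambda\ne0$, the module is standard graded. If $\lambda=0$, it is $\mathbb Z/2$-graded with weights $(0,0,1)$, the second Jordan block being the odd part.

Let $\kappa=0$, say $f=(1,0)$, $g=(0,1)^T$ and $E=E_{21}$. We can make the diagonal entries of $\gamma_z$ equal if $\lambda\ne0$, using $p\in kE_{12}$, and also if $(\gamma_z)_{12}\ne0$, conjugating by an element of $1+kE$. We can then make $\gamma_y\in kE_{12}$. Lemma \ref{lem:crit}(c) now applies to the symmetric form whose non-zero values on the basis are $(x^ie_1,x^{2-i}e_2)=(e_3,e_3)=1$.

It remains to treat $\lambda=0$ and $\gamma_z=\zeta E_{11}$. We may assume $\zeta\ne0$, since otherwise $zM=0$. Then \eqref{eq:H} gives $c=0$ and $g'_1=-\mu p_{12}$. So $\Xi$ vanishes identically, and
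\[
q_0=\zeta p_{12}\,(f'_1+\mu p_{11}-\mu^2f_2').
\]
At the solution $t'=(0,f,g)$ the first linear factor vanishes and the second does not. Hence the rank is 0 or 2.
\end{proof}

\section{Modules of length at most seven}\label{sec:seven}

In this section we classify the odd modules of length at most 7, and then return to the Quot scheme. An indecomposable module $M\ne k$ satisfies $\soc M\subset\mm M$. We put $h_i=\dim\mm^iM/\mm^{i+1}M$ and $\eta=\dim\mm M/\soc M$, so that
\begin{equation}\label{eq:length}
\dim M=h_0+\eta+\dim\soc M .
\end{equation}
Duality exchanges $h_0$ and $\dim\soc M$. Whenever we exhibit a grading, a hook, or one of $N_3,\dots,N_6$, the module is even by Lemma \ref{lem:crit}(b), Proposition \ref{prop:hook} or Proposition \ref{prop:table}.

\subsection{The case $\eta=1$}

\begin{proposition}\label{prop:eta}
Suppose that $\soc M$ is a hyperplane of $\mm M$.
\begin{enumerate}
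\item[(a)] If $h_0\leqslant2$, then $M$ is even.
\item[(b)] If $h_0=\dim\soc M=3$, then $M$ is odd if and only if, in suitable coordinates, $M\cong M_G$ with $G$ non-symmetric.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $W=\soc M$. Choose a linear form $x$ and $e\in M$ with $n=xe\notin W$. Choose $y,z$ with $ye,ze\in W$. Then $\by n=0$, so $s=xn$ is a non-zero element of $W$. As $x\by M=\by xM=0$, we get $\by M\subset W$. Write $M=U\oplus kn\oplus W$, where $U=ke\oplus U_0$ and $xU_0\subset W$, and write $W=ks\oplus W_0$. Let $e^*,n^*,s^*$ be the coordinate functionals. Correcting $U_0$ by multiples of $n$, and $\by$ by multiples of $x^2$, we obtain
\[
x=ne^*+sn^*+G,\qquad G,\by\colon U\to W,\qquad Ge=0,\quad s^*G=0,\quad s^*\by e=0 .
\]

\underline{Reduction of the Hessian.} The triples $(A,B,C)$ preserving the flag $W\subset\mm M$ form an isotropic subspace. Modulo this subspace write
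\[
A=an^*+nb+c,\qquad(B,C)=\ba n^*+n\bb+\bc,
\]
with $a\in U$, $b\in W^*$, $c\colon W\to U$, and likewise for the pairs. The orthogonal of the subspace is given by
\begin{equation}\label{eq:sys1}
\begin{gathered}
c\by=\bc G+\ba e^*,\qquad\by c=G\bc+s\bb,\qquad\bc s=0,\qquad e^*\bc=0,\\
e^*\ba=\bb s=:\bp,\qquad\by\wedge\bc=0,\qquad\bc\wedge\by=0 .
\end{gathered}
\end{equation}
On it $Q=-\bb\wedge G\ba+b(\by\wedge\ba)+(\bb\wedge\by)a$. The variables $a,b$ are free. Applying \eqref{eq:perp} twice, we see that the parity of $M$ is that of the rank of $q=\bb\wedge G\ba$ on the solutions of \eqref{eq:sys1} and
\begin{equation}\label{eq:sys2}
\by\wedge\ba=0,\qquad\bb\wedge\by=0 .
\end{equation}

\underline{Solutions with $q\ne0$.} Fix such a solution, and put $\sigma=cs$, $\psi=cG$, $\bP=c\by$ and $\bbeta=\bb G$. The equations give
\begin{equation}\label{eq:rel}
\by\sigma=\bp s,\qquad\bP\sigma=\bp\sigma,\qquad[\bP,\psi]=\sigma\bbeta-\psi\ba e^*,\qquad\bbeta\wedge(\bP-\bp)=qe^* .
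\end{equation}
By induction on $i$,
\[
(\bP-\bp)\psi^i\sigma=\sum_{j+l=i-1}\bbeta(\psi^j\sigma)\,\psi^l\sigma\qquad\text{and}\qquad e^*\psi^i\sigma=0 .
\]
Indeed, the first formula implies the second by the last identity of \eqref{eq:rel} and the antisymmetry of $\wedge$. Together they give the first formula for $i+1$. Thus $\Sigma=k[\psi]\sigma$ lies in $U_0$ and is stable under $\bP$, and $[\bP,\psi]=\sigma\bbeta$ on $\Sigma$. The traces of $\psi^j[\bP,\psi]$ on $\Sigma$ vanish, so $\bbeta|_\Sigma=0$ and $\bP|_\Sigma=\bp$.

Consequently $\bc G=\bp$ and $\by\psi=\bp G$ on $\Sigma$. If $\bp\ne0$, then $G$ and hence $\psi$ are injective on $\Sigma$. So $\sigma=\psi\sigma'$ with $\sigma'\in\Sigma$, and applying $\by$ gives $s=G\sigma'$, contrary to $s^*G=0$. Therefore $\bp=0$, and $\ba$ has entries in $U_0$.

Put $\bh=s^*\by$. We have $\bbeta=\bh\psi$, $\bh e=\bh\sigma=\bbeta\sigma=0$ and $\bh\wedge\ba=0$. If $\dim U_0/k\sigma\leqslant1$, then $\bbeta|_{U_0}$ is a scalar multiple of $\bh|_{U_0}$. This gives $q=\bbeta\wedge\ba=0$, a contradiction, and proves (a).

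In case (b) the same argument shows that $cs=0$. Applied to the dual module, it shows that $e^*c=0$. So $c$ is a map between the planes $W_0$ and $U_0$. Put $\bff=\by e$ and $\lambda(\varphi)=\bh\wedge\varphi\bff$ for $\varphi\colon W_0\to U_0$. Then $\ba=c\bff$ and $\lambda(c)=0$. The identity $cGc=\tr(cG)c-\det(c)\adj G$ for $2\times2$ matrices gives
\begin{equation}\label{eq:det}
q=\lambda(cGc)=-\lambda(\adj G)\det c .
\end{equation}
In particular $c$ is invertible.

The restriction of $\psi$ to $U_0$ is not scalar, as $\bh\wedge\ba=0\ne\bh\wedge\psi\ba$. On $U_0$ it commutes with $\bP$, so $P_y,P_z\in k[\psi]$ there. Also $\bh\wedge\bP=0$ on $U_0$, and $\bP\wedge\ba=0$. For $\varphi\in k[\psi]$ we deduce
\[
\bh\wedge\varphi P_y\ba=h_y\varphi P_za_y-h_yP_z\varphi a_y=0 .
\]
Taking $\varphi=1$ shows that $P_y|_{U_0}$ is scalar, and taking $\varphi=\psi$ shows that it is zero. The same holds for $P_z$. As $c$ is invertible, $\by U_0\subset ks$.

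\smallskip
\underline{Conclusion.} We have shown that $q$ vanishes identically unless $\by U_0\subset ks$, so assume this inclusion. Every $c\in\ker\lambda$ gives a solution, with $\bc=0$, $\ba=c\bff$ and $\bb=\bh c$, and \eqref{eq:det} holds for it. If $q$ is not identically zero, then $cs=0$ and $e^*c=0$ on a dense set of solutions, hence on all of them. So in any case $q$ has the rank of $\lambda(\adj G)\det$ on $\ker\lambda$.

This rank is odd exactly when $\lambda(\adj G)\ne0$ and the hyperplane $\ker\lambda$ is not tangent to the quadric $\det=0$. The latter condition says that $f_zh_y-f_yh_z$ is invertible. Equivalently, $w_1=f_y$, $w_2=f_z$ is a basis of $W_0$, and $h_y,h_z$ is dual to a basis $u_1,u_2$ of $U_0$. In these bases $M=M_G$ and $\lambda(\adj G)=G_{21}-G_{12}$.
\end{proof}

\subsection{Cyclic modules}

\begin{proposition}\label{prop:cyclic}
A cyclic module of length at most $7$ is even.
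\end{proposition}
\begin{proof}
We view $M$ as a local algebra, with maximal ideal again denoted by $\mm$. We may assume $h_1=3$, since otherwise a coordinate kills $M$. If $\mm^3=0$, then $M$ is standard graded. If $h_2=1$, choose $x$ with $x^2\notin\mm^3$. Then $\mm^i=(x^i)$ for $i\geqslant2$, and $x$ is a hook. This leaves the Hilbert function $(1,3,2,1)$. Consider the pairing $\mm/\mm^2\times\mm^2/\mm^3\to\mm^3$.

If it has rank two, choose coordinates with $z\mm^2=0$. Then $z\mm\subset\mm^3$, and correcting $z$ by an element of $\mm^2$ gives $zx=zy=0$. So $M$ is $\mathbb Z/2$-graded with weights $(0,0,1)$.

If it has rank one, choose coordinates with $(y,z)\mm^2=0$, and put $s=x^3\ne0$. The plane $\Sigma=\mm^2\cap\soc M$ contains $s$ and $(y,z)\mm$. Multiplication gives a bilinear form on $\langle y,z\rangle$ with values in the line $\Sigma/ks$, and multiplication by $x$ gives a linear form. If the linear form vanishes on the kernel of the bilinear form, then some $x'\in x+\langle y,z\rangle$ satisfies $x'\langle y,z\rangle\subset ks$, and $x'$ is a hook. Otherwise choose $z$ in that kernel with $xz\notin ks$, and $y$ with $xy\in ks$. Correcting $y$ by a multiple of $x^2$, we get
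\[
xy=0,\qquad z^2=as,\qquad yz=bs,\qquad y^2=\nu xz+cs .
\]
Whenever $xy=yz=0$, the algebra is $\mathbb Z/2$-graded with weights $(0,1,0)$. So let $b\ne0$.
\begin{itemize}
\item If $\nu=0$, adding a multiple of $y$ to $z$ gives $b=0$ when $c\ne0$, and $a=0$ when $c=0$.
\item If $\nu a\ne0$, put $y'=y-\frac baz$ and $x'=x+\frac b{a\nu}y'$. Then $y'z=0$ and $x'y'\in ks$. Correcting $y'$ by a multiple of $x'^2$ gives $x'y'=y'z=0$.
\item If $\nu\ne0$ and $a=0$, adding a multiple of $x^2$ to $z$ gives $c=0$.
\end{itemize}
We are left with $a=c=0$ and $b\ne0$. After rescaling $z$, this is $N_3$.
\end{proof}

\subsection{The remaining modules}

\begin{proposition}\label{prop:cube}
Let $M$ be indecomposable of length at most $7$, with $h_0=2$, $\eta\geqslant2$ and $\mm^3M=0$. Then $M$ is even.
\end{proposition}
\begin{proof}
\underline{Case 1: there are generators $e_1,e_2$ with $\mm^2e_2=0$.} In suitable coordinates $M'=Re_1$ is standard graded, with $M'_2=\mm^2M$. We have $\mm M=M'_1+\soc M$. If this sum is direct, then $M$ is standard graded, with $e_2$ in degree 1 and $\soc M$ in degree 2. Otherwise, as $\eta\geqslant2$, we have $\dim M'_1=3$ and may assume $M_1'\cap\soc M=k\,ze_1$. Then $z\mm M=0$.

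Suppose that $M'_2=ks$ is a line. Choose a complement $W_0$ of $ks$ in $\soc M$ such that $ze_2$ lies in $W_0$ or in $ks$. The pairing $\langle x,y\rangle\times\langle x,y\rangle e_1\to ks$ is perfect. So we can correct $e_2$ by an element of $\langle x,y\rangle e_1$, and $z$ by a quadric, to get $xe_2,ye_2,ze_1\in W_0$. If $ze_2\in W_0$, then $M$ is standard graded. If $ze_2\in ks$, it is graded with weights $(2,2,3)$, with $e_1,e_2,W_0$ in degrees $0,1,3$.

Suppose that $h_2\geqslant2$. Then $h_2=2$ and $M=M'\oplus ke_2$ as a vector space. For linear forms $\ell$, write $\ell e_2\equiv\tau(\ell)ze_1$ modulo $M'_2$. If $\tau=0$, then $M$ is standard graded with $\deg e_2=1$. If $\tau(z)\ne0$, replacing $e_1$ by $e_1-e_2/\tau(z)$ gives $\dim M_1'=2$, a case already treated. So we may assume $\tau(x)=1$ and $\tau(y)=\tau(z)=0$. After each change below, we can achieve $xe_2=ze_1$ by rescaling $z$ and adding a quadric to it.

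If $(y+tz)e_2\in yM_1'$ for some $t\in k$, replace $y$ by $y+tz$ and correct $e_2$ so that $ye_2=0$. Then $M$ is $\mathbb Z/2$-graded with weights $(0,0,1)$ and odd part $\langle e_2,ze_1\rangle$. Otherwise $yM'_1$ is a line that contains $ze_2$ but not $ye_2$. Either $y^2e_1=0$, or we can add a multiple of $y$ to $x$ to get $xye_1=0$. Correcting and rescaling $e_2$, we obtain $ye_2=x^2e_1$. Then $M$ is $N_4$ or $N_5$, respectively.

\smallskip
\underline{Case 2: there are no such generators.} If $h_2=1$, the map $\mm^2\to\Hom(M/\mm M,\mm^2M)$ is onto. Split the $\mm$-adic filtration of $M$, and subtract quadrics from $x,y,z$ to cancel their components of degree two. This makes $M$ standard graded.

Let $h_2\geqslant2$, so that $h_1\leqslant3$. If the square of a linear form has rank two on $M$, that form has Jordan type $(3,3)$ or $(3,3,1)$. Then Theorem \ref{thm:two} or Proposition \ref{prop:331} applies.

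Otherwise $\ell\mapsto\ell^2\in\Hom(M/\mm M,\mm^2M)$ is a matrix of quadrics of rank one. By unique factorisation it is a column of forms times a row of forms. Squares span $\mm^2/\mm^3$, so the entries of the column are linearly independent, and so are those of the row. Hence both factors are linear. We may therefore choose coordinates and generators such that, for $\ell=ax+by+cz$,
\[
\ell^2e_1=a\,s(\ell),\qquad\ell^2e_2=b\,s(\ell),\qquad s(\ell)=as_x+bs_y+cs_z,
\]
where $s_x,s_y,s_z$ span $\mm^2M$. The map $m\mapsto2(xm,ym,zm)$ on $\mm M/\mm^2M$ sends $xe_1,ye_2,ye_1,xe_2,ze_1,ze_2$ to
\[
(2s_x,s_y,s_z),\quad(s_x,2s_y,s_z),\quad(s_y,0,0),\quad(0,s_x,0),\quad(s_z,0,0),\quad(0,s_z,0).
\]
These vectors span a space of dimension at least $4>h_1$, unless $s_z=0$ and $k$ has characteristic 3. In that case the map is injective, so $zM\subset\mm^2M$ and $xe_1+ye_2\in\mm^2M$. Correcting the generators gives $xe_1+ye_2=0$. Adding a quadric to $z$ gives $ze_1=0$ and $ze_2\in k\,xye_2$. Then $M=N_6$, with $v_0=e_2$ and $v_1=-e_1$.
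\end{proof}

\begin{proposition}\label{prop:long}
Let $M$ be indecomposable of length at most $7$, with $\mm^3M\ne0$. Then $M$ is even.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:cyclic} we may assume that neither $M$ nor its dual is cyclic, so $\eta\leqslant3$. Choose $m\in M$ and a functional $\xi$ on $\mm^3M/\mm^4M$ such that the pairing $\xi(\ell\cdot p\cdot m)$ between linear forms $\ell$ and quadrics $p$ is non-zero. If its rank were at least two, two elements $\ell m$ and two elements $pm$ would be independent modulo $\soc M$, contradicting $\eta\leqslant3$. So it has rank one, and a linear form $x$ outside its kernel satisfies $x^3M\ne0$. By Theorem \ref{thm:two} and Proposition \ref{prop:hook} we may assume that $x$ has Jordan type $(4,2,1)$.

Let $e,u,j$ generate the three blocks, and put $s=x^3e$. Subtracting polynomials in $x$ from $\by$, we have
\[
\by e=\bb_0u+\bb_1xu+\bff j,\qquad\by u=\bc_0x^2e+\bc_1s+\ba xu+\bd j,\qquad\by j=\bg s+\bd'xu .
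\]
Duality exchanges $\bb_i$ with $\bc_i$, $\bff$ with $\bg$, and $\bd$ with $\bd'$. If $\bd$ and $\bd'$ are both non-zero, we may assume $d_yd'_y\ne0$. Then $x+ty$ has a $5\times5$ minor $-t^2d_yd_y'+O(t^3)$, and Theorem \ref{thm:two} applies. So assume $\bd'=0$.

Suppose that $\bb_0\ne0$. As $M$ is not cyclic, $\bd=0$ and $\bff\in k\bb_0$. Changing $u$ gives $\bff=0$. If also $\bc_0\ne0$, then dually $\bg=t\bc_0$, and $j-t\,xu$ lies in $\soc M$ but not in $\mm M$. Hence $\bc_0=0$, and we pass to the dual. In all cases we may thus assume $\bb_0=\bd'=0$.

Put $J=\langle xu,j\rangle$. Then $\mm J\subset ks$ and $\mm^2M=\langle x^2e,s\rangle$. If $x'\in x+\langle y,z\rangle$ sends $u$ into $\mm^2M$, then $x'$ has rank three and $x'^3e=s$, so it is a hook. We may therefore assume that
\begin{equation}\label{eq:nohook}
x'u\notin\mm^2M\qquad\text{for all }x'\in x+\langle y,z\rangle .
\end{equation}
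In all gradings below, $e$ has degree zero.

\smallskip
\underline{Case 1: $\mm J=0$.} Here $\bc_0=0$, and \eqref{eq:nohook} gives $\ba\in k\bd$. If $\bd=0$, use the weights $(1,2,2)$ with $\deg u=1$ and $\deg j=2$. Otherwise choose $y,z,j$ with $yu=j$ and $zu\in ks$. Up to multiples of $s$, which we remove by subtracting multiples of $x^3$ from $\by$, we have
\[
ye=(bx+fy)u,\qquad ze=(b'x+f'y)u .
\]
If $b'\ne0$, adding a multiple of $y$ to $x$ gives $f'=0$. Replacing $e$ by $e-fu$ then gives $f=0$. If $f'=0$, use the weights $(1,2,2)$ with $\deg u=1$. If $b'=0$, use the weights $(3,5,7)$ with $\deg u=2$.

\smallskip
\underline{Case 2: $\mm J\ne0$.} Since $\dim\soc M\geqslant2$, we can choose $y,z$ and a basis $n,w$ of $J$ with $w\in\soc M$, $yn=s$ and $zn=0$. Commutativity gives
\[
\begin{gathered}
xu=\nu n+\nu'w,\qquad ye=\lambda n+\alpha w,\qquad yu=\nu x^2e+\mu n+\beta w+cs,\\
ze=\alpha'w,\qquad zu=\beta'w+c's .
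\end{gathered}
\]

Let $\mu=\nu=0$. Then $\beta=\beta'=0$ by \eqref{eq:nohook}, and replacing $u$ by $u-cn$ gives $yu=0$. If $\lambda=0$, use the weights $(1,2,2)$ with $\deg u=\deg n=1$. If $\lambda\ne0$, change $n$ so that $\alpha=0$. Then $M$ is $\mathbb Z/2$-graded with weights $(0,0,1)$ and odd part $\langle u,w\rangle$.

From now on $(\mu,\nu)\ne(0,0)$. The operators $xy$ and $y^2-\lambda x^3$ send $u$ to $\nu s$ and $\mu s$, and kill the other basis vectors. So we may assume $c=c'=0$. We may also assume $zM\neq0$.

Let $\mu\ne0$. Then $\beta'=0$ by \eqref{eq:nohook}, so $\alpha'\ne0$. Some $y'\in y+\langle z,x^2\rangle$ therefore satisfies $y'e\in k\,yu$. Its image is $\langle yu,s\rangle$, and $y'^2u=\mu s$. So $y'$ is a hook.

Finally let $\mu=0$ and $\nu\ne0$. Rescaling $y$, we may take $n=xu$ and $\nu=1$. If $\beta'=0$, adding a multiple of $z$ to $y$ gives $\alpha=0$. Then $M$ is $\mathbb Z/2$-graded with weights $(0,1,0)$ and odd part $\langle u,xu\rangle$. Otherwise scale $z$ so that $\beta'=1$, and replace $e$ by $e-\alpha'u$ and $y$ by $y-\beta z+\alpha'x^2$. Now $ze=0$, $yu=x^2e$ and $ye\in J$. So $M$ is $\mathbb Z/2$-graded with weights $(0,1,0)$ and odd part $\langle u,xu,w\rangle$.
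\end{proof}

\subsection{The range of the conjecture}

\begin{theorem}\label{thm:class}
A module of length at most $7$ is odd if and only if, in suitable coordinates, it is isomorphic to $M_G$ with $G$ non-symmetric.
\end{theorem}
\begin{proof}
These modules are odd by Proposition \ref{prop:eta}(b). Conversely, an odd module has an odd indecomposable summand $M$. Since $M_G$ has length 7, it is enough to treat $M$.

By Lemma \ref{lem:crit}(b) and Proposition \ref{prop:long} we have $\mm^2M\ne0=\mm^3M$, so $\eta\geqslant1$. Propositions \ref{prop:eta}(a), \ref{prop:cyclic} and \ref{prop:cube} give $h_0\geqslant3$. Applied to the dual, they give $\dim\soc M\geqslant3$. By \eqref{eq:length} we have $\eta=1$ and $h_0=\dim\soc M=3$, and Proposition \ref{prop:eta}(b) applies.
\end{proof}

\begin{theorem}\label{thm:range}
Let $r\geqslant2$. Conjecture \ref{conj} is false for $\Quot^d_rX$ if and only if $r=2$ and $d\geqslant8$, or $r\geqslant3$ and $d\geqslant7$.
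\end{theorem}
\begin{proof}
By Theorem \ref{thm:class}, an odd module has length at least 7, and needs three generators if its length is 7. Lemma \ref{lem:hess} therefore proves the conjecture for $d\leqslant6$, and for $d=7$ when $r\leqslant2$.

In the other cases we add points as in \cite{GGGL2}. Let $\Calf$ have stalk $N_2$ at one point of $X$ if $r=2$, and stalk $N_1$ if $r\geqslant3$. Give it simple stalks at enough further points to reach length $d$. Every stalk is generated by $r$ elements, so $\Calf$ is a quotient of $\Calo_X^{\oplus r}$. By Proposition \ref{prop:table} exactly one stalk is odd, so the congruence fails at $[\Calf]$.
\end{proof}

\begin{remark}
The hypothesis on the characteristic is necessary. Lemma \ref{lem:hess} holds in any characteristic if $\rk Q$ is read as the rank of the polar form. In characteristic 2 that form is alternating, so there are no odd modules.
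\end{remark}

\end{document}
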